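\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Qbar}{\overline{\mathbb{Q}}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Hbar}{\overline{\mathcal{H}}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\dv}{div}

\title{Heavenly elliptic curves and the unit equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

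\begin{document}

\begin{abstract}
An elliptic curve is heavenly at $\ell$ when its $\ell$-power torsion generates, over the $\ell$-power cyclotomic tower of its field of definition, a pro-$\ell$ extension ramified only above $\ell$. McLeman and Rasmussen showed that for $\ell>2d+1$, the heavenly curves over all extensions of degree at most $d$ of a given number field have only finitely many $j$-invariants. Their proof quotes Levin's theorem on integral points of bounded degree. We give a short proof of the full result whose only input from Diophantine approximation is the classical theorem on the unit equation, applied to norms of modular units. The same argument bounds the number of $j$-invariants in terms of $\ell$ and the degree of the base field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All number fields in this paper lie in a fixed algebraic closure $\Qbar$ of $\QQ$. For a prime $\ell$, write $\bmu_\ell$ for the group of $\ell$th roots of unity and $\bmu_{\ell^\infty}$ for the group of roots of unity of $\ell$-power order. An elliptic curve $E$ over a number field $L$ is \emph{heavenly} at $\ell$ if $L(E[\ell^\infty])$ is a pro-$\ell$ extension of $L(\bmu_{\ell^\infty})$ in which only primes above $\ell$ ramify. The notion comes from a question of Ihara \cite{Ih} about the Galois action on the pro-$\ell$ fundamental group of the thrice-punctured line. Rasmussen and Tamagawa \cite{RT08,RT17} studied the finiteness of such curves when $L$ is fixed and $\ell$ varies. Here $\ell$ is fixed and $L$ varies.

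\subsection{New results}

Our purpose is to give a simpler proof of the main finiteness theorem of McLeman and Rasmussen \cite[Thms.~1.1, 1.2]{MR}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $K$ be a number field, $d>1$ an integer, and $\ell>2d+1$ a prime. As $L$ runs over the extensions of $K$ of degree at most $d$, the elliptic curves $E/L$ which are heavenly at $\ell$ fall into finitely many $\Qbar$-isomorphism classes.
\end{theorem}

For $K=\QQ$ and $d=2$ this is finiteness over all quadratic fields at once, for each $\ell\geq 7$. The case $d=3$ is used by O'Hara \cite{OH} in the study of cubic fields.

The proof runs as follows. A heavenly curve gives a point of degree at most $d$ on $X_1(\ell)$ over a fixed number field. There is one modular unit for each of the $\ell-1$ cusps, and the norms of their values at this point lie in a fixed finitely generated group. These norms are the coordinates of a point on a projective variety where at most $d$ coordinates can vanish simultaneously, because $d$ points can occupy at most $d$ cusps. If there were infinitely many such points, the unit equation would produce a curve $t\mapsto(x_it^{w_i})_i$ on the variety. Every coordinate vanishes at one of the two ends of such a curve, so $\ell-1\leq 2d$.

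Counting in this argument shows that there are at most $C_\ell^{[K:\QQ]}$ classes in Theorem \ref{thm:intro}, with $C_\ell$ depending only on $\ell$ (Proposition \ref{prop:uniform}).

\subsection{Earlier work}

The passage to $X_1(\ell)$ is taken from \cite{MR}. The proof there ends by quoting Levin's theorem that an affine curve with more than $2d$ points at infinity has finitely many $S$-integral points of degree at most $d$, and the difficulty lies in that theorem. In \cite[Cor.~14.14]{Le09} it is deduced from Vojta's inequality for algebraic points \cite{Vo92}, a generalization of the Mordell conjecture. In \cite{Le16} it follows from a criterion whose proof uses the unit equation together with the theorems of Faltings and Vojta on subvarieties of abelian and semiabelian varieties. For $d=2$, Corvaja and Zannier \cite{CZ} had obtained it from their theorem on integral points on surfaces, which rests on the Subspace Theorem.

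Of these inputs we keep only the unit equation, a textbook consequence of the Subspace Theorem. The others can be dropped because differences of cusps are torsion in the Jacobian, so that the whole problem takes place in a torus. The deduction involves no heights and no estimates. Like the earlier proof it is ineffective, and it does not recover Levin's theorem for arbitrary curves.

Each step has a precedent, and our contribution is to combine them. Kubert and Lang \cite[Ch.~8]{KL} used modular units to reduce Siegel's theorem for modular curves, over a fixed field, to the unit equation. Replacing a point by the tuple of its conjugates is standard; see \cite{CZ,Le16}. Proposition \ref{prop:half} is a variant of the finiteness theorems for complements of many hypersurfaces due to Ru and Wong \cite{RW}, Ru \cite{Ru}, and Noguchi and Winkelmann \cite{NW}. We prove it directly. The splitting into minimal vanishing subsums follows Laurent \cite{La}, and the final count is in the spirit of Green's argument for holomorphic curves omitting hyperplanes \cite{Gr}.

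\subsection{Outline}

In \S\ref{sec:background} we collect the classical facts we need. Theorem \ref{thm:intro} is proved in \S\ref{sec:finiteness}. In \S\ref{sec:complements}, which is not needed for that proof, we derive the uniform bound and check that the condition $\ell\geq7$ is sharp for quadratic fields.

\section{Arithmetic of elliptic curves and units}\label{sec:background}

\subsection{Heavenly elliptic curves}

We use two standard consequences of the definition (compare \cite{RT08} and \cite[\S2]{MR}).

\begin{lemma}\label{lem:heavenly}
Suppose $E/L$ is heavenly at $\ell$. Then
\begin{enumerate}[label={(\alph*)},nosep]
\item $j(E)$ is integral over $\ZZ[1/\ell]$, and
\item $E$ has a point of order $\ell$ defined over $L(\bmu_\ell)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The field $L(\bmu_{\ell^\infty})$ is unramified over $L$ at finite primes not above $\ell$, and is pro-$\ell$ over $L(\bmu_\ell)$. Since $E$ is heavenly, $L(E[\ell^\infty])$ has the same two properties. By the first and the criterion of N\'eron--Ogg--Shafarevich \cite[Thm.~1]{ST}, $E$ has good reduction away from $\ell$, which gives (a). By the second, the absolute Galois group of $L(\bmu_\ell)$ acts on $E[\ell]$ through an $\ell$-group. The number of fixed points is then congruent to $\ell^2$ modulo $\ell$, so the origin is not the only one. This gives (b).
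\end{proof}

\subsection{Modular units}\label{sec:modular}

Fix a prime $\ell\geq5$ and let $X:=X_1(\ell)$, a smooth projective geometrically connected curve over $\QQ$. The poles of the function $j$ on $X$ are the cusps
\[ c_1,\dots,c_n\in X(\Qbar),\qquad n=\ell-1. \]
An elliptic curve $E$ and a point of order $\ell$ on it, both defined over a number field $L$, determine a noncuspidal point $y\in X(L)$ with $j(y)=j(E)$. For these facts see \cite[\S\S8--9]{DI}.

\begin{theorem}[Manin \cite{Ma}, Drinfeld \cite{Dr}]\label{thm:MD}
There are an integer $m\geq1$ and functions $u_1,\dots,u_n\in\Qbar(X)^\times$ with $\dv(u_i)=m(c_i)-m(c_1)$.
\end{theorem}

\begin{remark}
This is a statement about a compact Riemann surface, and we recall Drinfeld's short argument. For a prime $p\equiv1\pmod\ell$, the Hecke correspondence $T_p$ multiplies each cusp by $p+1$. Hence $T_p-p-1$ kills the class of $(c_i)-(c_1)$ in the Jacobian. This endomorphism has finite kernel, because $p+1$ is not an eigenvalue of $T_p$ on cusp forms of weight two. Indeed, if $T_pf=(p+1)f$ and $|f(\tau)|\operatorname{Im}\tau$ attains its maximum at $\tau_0$, then by the triangle inequality it also does so at $p\tau_0,p^2\tau_0,\dots$, and the maximum must be $0$.
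\end{remark}

Fix such functions, with $u_1=1$, and a number field $F\supseteq\QQ(\bmu_\ell)$ over which they are all defined.

\begin{lemma}\label{lem:units}
There is an integer $M\geq1$ with the following property. If $y\in X(\Qbar)$ is not a cusp and $j(y)$ is integral over $\ZZ[1/\ell]$, then $u_i(y)$ and $u_i(y)^{-1}$ are integral over $\ZZ[1/M]$ for every $i$.
\end{lemma}

\begin{proof}
Each function $u_i^{\pm1}$ is regular wherever $j$ is. It is therefore integral over $\Qbar[j]$, and hence over $\QQ[j]$. Choose a monic equation for each, and let $M$ be a multiple of $\ell$ such that all these equations have coefficients in $\ZZ[1/M][j]$. Now evaluate the equations at $y$.
\end{proof}

\subsection{The unit equation}

The following theorem is our only tool from Diophantine approximation. A textbook treatment is \cite[\S7.4]{BG}.

\begin{theorem}[Evertse \cite{Ev}, van der Poorten--Schlickewei \cite{PS}]\label{thm:unit}
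Let $\Gamma\leq\Qbar^\times$ be a finitely generated group and let $a_1,\dots,a_h\in\Qbar^\times$. The equation
\[ a_1\gamma_1+\dots+a_h\gamma_h=1 \]
has only finitely many solutions $(\gamma_1,\dots,\gamma_h)\in\Gamma^h$ for which no nonempty subsum of the left side is zero.
\end{theorem}

\section{Finiteness results}\label{sec:finiteness}

As in \cite{MR}, let $\Hbar_K(d,1,\ell)$ be the set of $\Qbar$-isomorphism classes of elliptic curves $E/L$ which are heavenly at $\ell$, where $L$ runs over the extensions of $K$ with $[L:K]\leq d$.

\begin{theorem}\label{thm:main}
If $K$ is a number field, $d>1$, and $\ell>2d+1$ is prime, then $\Hbar_K(d,1,\ell)$ is finite.
\end{theorem}

We prepare for the proof with one arithmetic statement and one geometric statement. Varieties in both are taken over $\Qbar$. For $\alpha\in\ZZ^n$ we write $x^\alpha:=x_1^{\alpha_1}\cdots x_n^{\alpha_n}$.

\begin{proposition}\label{prop:half}
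Let $V\subseteq\PP^{n-1}$ be a Zariski closed set, each point of which has more than $n/2$ nonzero coordinates. Let $\Gamma\leq\Qbar^\times$ be finitely generated. Then the set
\[ \Sigma:=\{x\in\Gamma^n : x_1=1,\ (x_1:\dots:x_n)\in V\} \]
is finite.
\end{proposition}

\begin{proof}
Fix finitely many homogeneous polynomials defining $V$, and let $x\in\Sigma$. The terms of each polynomial take nonzero values at $x$, with sum zero. Partition them into \emph{blocks}, that is, minimal nonempty sets of terms whose sum vanishes at $x$. The \emph{type} of $x$ consists of the chosen partitions, together with the numbers $x^{\alpha-\beta}$ for all exponent vectors $\alpha,\beta$ occurring in a common block.

There are finitely many types. Indeed, there are finitely many partitions, and if we divide the relation $\sum_\alpha b_\alpha x^\alpha=0$ given by a block by one of its terms, we get
\[ \sum_{\alpha\neq\beta}(-b_\alpha/b_\beta)\,x^{\alpha-\beta}=1. \]
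No subsum vanishes, by minimality, so Theorem \ref{thm:unit} leaves finitely many values for the $x^{\alpha-\beta}$.

Suppose $x,x'\in\Sigma$ have the same type. Let $\nu\colon\Gamma\to\ZZ$ be any homomorphism and set $w_i:=\nu(x_i'/x_i)$. For $\alpha,\beta$ in a common block, applying $\nu$ to $(x')^{\alpha-\beta}=x^{\alpha-\beta}$ gives $\alpha\cdot w=\beta\cdot w$. Replacing each $x_i$ by $x_it^{w_i}$ thus multiplies all the terms of a block by the same power of $t$. Every block still sums to zero, and so
\[ (x_1t^{w_1}:\dots:x_nt^{w_n})\in V\qquad\text{for all }t\in\Qbar^\times. \]
As $V$ is closed, it also contains the limits of this point at $t=0$ and $t=\infty$. The nonzero coordinates of the first limit are those where $w_i$ is smallest, and the nonzero coordinates of the second are those where $w_i$ is largest. Both sets of indices have more than $n/2$ elements, so they meet. Hence all the $w_i$ are equal, and their common value is $w_1=0$.

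Since $\nu$ was arbitrary, each $x_i'/x_i$ lies in the torsion subgroup of $\Gamma$, which is finite. So finitely many points of $\Sigma$ have any given type.
\end{proof}

We return to the notation of \S\ref{sec:modular}.

\begin{lemma}\label{lem:Phi}
For $1\leq e<n$, the formula
\[ \Phi_e(y_1,\dots,y_e):=\Bigl(\,\prod_{s=1}^e u_1(y_s):\dots:\prod_{s=1}^e u_n(y_s)\Bigr) \]
extends to a morphism $\Phi_e\colon X^e\to\PP^{n-1}$. Its fibers are finite, and each point of its image has at most $e$ zero coordinates.
\end{lemma}

\begin{proof}
Away from $c_1$ the $u_i$ are regular. Near $c_1$, multiply all of them by the $m$th power of a local parameter; they become regular, and only the first vanishes at $c_1$. So $(u_1:\dots:u_n)$ is given locally on $X$ by regular functions, and its $i$th coordinate vanishes at $c_i$ and nowhere else. Multiplying $e$ such local expressions, we see that the $i$th coordinate of $\Phi_e$ vanishes exactly when $c_i\in\{y_1,\dots,y_e\}$. This happens for at most $e$ indices. Since $e<n$, the coordinates never all vanish, and $\Phi_e$ is a morphism.

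Let $z\in\PP^{n-1}$ and choose $i$ with $z_i\neq0$. The fiber $\Phi_e^{-1}(z)$ is projective and lies in the affine variety $(X\smallsetminus\{c_i\})^e$. It is therefore finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Set $k:=KF$ and $\Gamma:=\OO_k[1/M]^\times$, where $\OO_k$ is the ring of integers of $k$. The group $\Gamma$ is finitely generated by Dirichlet's $S$-unit theorem.

Suppose $[L:K]\leq d$ and $E/L$ is heavenly at $\ell$. Since $\bmu_\ell\subseteq k$, Lemma \ref{lem:heavenly}(b) gives a noncuspidal point $y\in X(Lk)$ with $j(y)=j(E)$. Let $y_1,\dots,y_e$ be its conjugates over $k$, so that $e\leq[Lk:k]\leq d$. The coordinates of $z:=\Phi_e(y_1,\dots,y_e)$ are the norms
\[ z_i=\prod_{s=1}^e u_i(y_s)=\mathbf{N}_{k(y)/k}\bigl(u_i(y)\bigr)\in k^\times. \]
We have $z_1=1$. By Lemmas \ref{lem:heavenly}(a) and \ref{lem:units}, each $z_i^{\pm1}$ is integral over $\ZZ[1/M]$, so $z_i\in\Gamma$.

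The set $V_e:=\Phi_e(X^e)$ is closed because $X^e$ is projective. As $n=\ell-1>2d$, Lemma \ref{lem:Phi} shows that each of its points has at least $n-d>n/2$ nonzero coordinates. By Proposition \ref{prop:half}, for each $e\leq d$ there are finitely many possibilities for $z$. The fibers of $\Phi_e$ are finite, so there are finitely many possibilities for $y$, and hence for $j(E)=j(y)$.
\end{proof}

\begin{corollary}\label{cor:quadratic}
For each prime $\ell\geq7$, the elliptic curves over quadratic fields which are heavenly at $\ell$ have finitely many $j$-invariants.
\end{corollary}

\section{Uniform bounds and small primes}\label{sec:complements}

Evertse, Schlickewei and Schmidt \cite[Thm.~1.1]{ESS} proved that when $\Gamma$ has rank $r$, the number of solutions in Theorem \ref{thm:unit} is at most $\exp\bigl((6h)^{3h}(hr+1)\bigr)$. This makes the proof above quantitative.

\begin{proposition}\label{prop:uniform}
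In the setting of Theorem \ref{thm:main}, $\sharp\Hbar_K(d,1,\ell)\leq C_\ell^{[K:\QQ]}$ for a constant $C_\ell$ depending only on $\ell$.
\end{proposition}

\begin{proof}
The field $F$, the integer $M$, the maps $\Phi_e$ for $e<n/2$, and equations for the sets $V_e$ can all be chosen in terms of $\ell$ alone. Put $D:=[k:\QQ]\leq[F:\QQ][K:\QQ]$. At most $D$ places of $k$ lie over each place of $\QQ$, so $\Gamma$ has rank $O_\ell(D)$. The number of types in the proof of Proposition \ref{prop:half} is thus at most $\exp(O_\ell(D))$. The order $N$ of the torsion subgroup of $\Gamma$ satisfies $\sqrt{N/2}\leq\varphi(N)\leq D$, so at most $(2D^2)^{n-1}$ points share a type. Finally, each $\Phi_e$ is proper with finite fibers, hence finite, so the size of its fibers is $O_\ell(1)$. Multiply these bounds and sum over $e$.
\end{proof}

\begin{remark}
Corollary \ref{cor:quadratic} fails for every prime $\ell<7$. For $\ell=2$ this is \cite[Prop.~5.4]{RT17}. The cases $\ell=3,5$ are raised in \cite[Rmk.~3.5]{MR}, and for $\ell=5$ we follow the suggestion made there to use a map $Y_1(5)\to\mathbb{G}_m$ of degree two. The point $(0,0)$ has order $\ell$ on the classical families
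\begin{align*}
\ell=3&:\quad y^2+xy+ty=x^3, & \Delta&=t^3(1-27t),\\
\ell=5&:\quad y^2+(1-t)xy-ty=x^3-tx^2, & \Delta&=t^5(t^2-11t-1).
\end{align*}
For an integer $a\geq1$, let $t$ be a root of $t(1-27t)=3^a$ or of $t^2-11t-1=5^at$, respectively. Then $L=\QQ(t)$ is quadratic and both $t$ and $\Delta$ are units of $\OO_L[1/\ell]$, so the curve has good reduction away from $\ell$. Over $L(\bmu_\ell)$, the Galois action on its $\ell$-torsion fixes $(0,0)$ and has determinant $1$, so it factors through an $\ell$-group. Since the kernel of $\GL_2(\ZZ_\ell)\to\GL_2(\FF_\ell)$ is pro-$\ell$, the curve is heavenly at $\ell$. In each family $j$ is a nonconstant rational function of $t$, so it takes infinitely many values as $a$ varies.
\end{remark}

\end{document}
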